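\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\def\vf{\varphi}
\def\pr{\partial}
\def\prd{\partial\cdot}
\def\cF{{\cal F}}
\def\cC{{\cal C}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\cS{{\cal S}}
\def\cZ{{\cal Z}}
\def\sg{\mathsf{g}}
\def\cu{\mathsf{c}}
\def\dv{\mathsf{d}}
\def\ft{\mathfrak{t}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\scs#1{\section{\sc #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc Optimal Local Lagrangians for Higher-Spin Geometry}\\
\vspace{25pt}
{\sc\large Abstract}
\end{center}
Francia and Sagnotti derived the geometric equations for an
unconstrained rank-$s$ gauge field from a local Lagrangian with two
additional fields, a compensator and a Lagrange multiplier. We ask how
many additional field components are really needed when arbitrary
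Lorentz representations, numbers of derivatives and further gauge
symmetries are allowed. For $D\geq5$ the minimum is \emph{exactly} the
number of components of the compensator, and is attained by a
Lagrangian with no other additional field. In four dimensions not even
the compensator is minimal: we construct Lagrangians with
$O(s^2\log s)$ additional components, rather than $O(s^3)$, and prove
that this order \emph{cannot be lowered}. Both results extend to
symmetric spinor-tensors. For bosons in $D\geq5$ we also find the
smallest field content compatible with a two-derivative Lagrangian.

\scs{Introduction and Summary}

Free massless fields of higher spin admit a local description and a
geometric one, and the two are not easily combined. Fronsdal's
Lagrangian for a symmetric tensor $\vf_{\mu_1\ldots\mu_s}$
\cite{fronsdal} is local, but its gauge field is doubly traceless and
its gauge parameter is traceless. Similar constraints accompany the
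Fang-Fronsdal Lagrangian for a spinor-tensor $\psi_{\mu_1\ldots\mu_n}$
\cite{fang}. The curvatures of de Wit and Freedman \cite{dwf}, on the
other hand, are invariant under
\be
\delta\vf_{\mu_1\ldots\mu_s}=\pr_{\mu_1}\Lambda_{\mu_2\ldots\mu_s}+\ldots\ ,
\qquad
\delta\psi_{\mu_1\ldots\mu_n}=\pr_{\mu_1}\epsilon_{\mu_2\ldots\mu_n}+\ldots
\ee
with no constraints at all. The geometric equations that Francia and
Sagnotti built from them \cite{fs12} share this symmetry, but beyond
spin two their Lagrangians are non-local. Locality can be regained by
adding fields, and it is natural to ask how many it takes.

The BRST construction of \cite{pt} uses a number of fields that grows
with $s$. The ``minimal'' Lagrangians of \cite{fs3} use two, a
rank-$(s-3)$ compensator $\alpha$ and a rank-$(s-4)$ multiplier
$\beta$, whose fermionic counterparts $\xi$ and $\lambda$ have ranks
$n-2$ and $n-3$. They were extended to mixed symmetry in \cite{cfms}
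and to (A)dS backgrounds in \cite{fms}, where it was also noticed that
simply eliminating $\beta$ lets the double trace of $\vf$ propagate.
Two-derivative bosonic Lagrangians are known with five \cite{bgk} and
with four \cite{francia} additional fields. More recently, Schimidt
Bittencourt, Dalmazi and Mendon\c{c}a \cite{bdm} traded $\beta$ for a
Weyl-like symmetry. Their Lagrangian propagates the correct
polarizations but leaves the double trace of $\vf$ arbitrary, so that
the geometric equations hold only after a gauge fixing, and only
doubly traceless currents can be coupled. All these results are
constructions, and we know of no lower bound that covers arbitrary
sets of additional fields.

This letter provides such bounds, together with Lagrangians that meet
them. Since any set of fields can be assembled into one reducible
field, we count \emph{components}. Let $\cN$ be the least number of
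additional components in a local Lagrangian that has the unconstrained
gauge symmetry, implies the geometric equations and describes a single
massless particle, in the sense made precise in Section 2. For
$s\geq3$, $n\geq2$ and $D\geq5$ we find
\be\label{main1}
\cN_{\rm Bose}=\binom{D+s-4}{s-3}\ ,\qquad
\cN_{\rm Fermi}=2^{[D/2]}\binom{D+n-3}{n-2}\ ,
\ee
which are the numbers of components of $\alpha$ and $\xi$. The
multipliers of \cite{fs3} can thus be removed, and no other choice of
fields does better. Four dimensions are different. There $\alpha$ and
$\beta$ have about $s^3/3$ components, and $\alpha$ alone about
$s^3/6$, whereas for large ranks
\be\label{main2}
\cN_{\rm Bose}\asymp s^2\log s\ ,\qquad
\cN_{\rm Fermi}\asymp n^2\log n\ ,
\ee
where $\asymp$ means that the ratio of the two sides stays between two
positive constants. The Lagrangians behind (\ref{main2}) contain
higher derivatives and improve on the compensator only at large spin,
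and we do not determine the exact four-dimensional minimum at fixed
spin.

Section 2 recalls the geometric equations and states the problem.
Sections 3 and 4 contain the bosonic Lagrangians, Section 5 shows that
they are optimal, and Section 6 deals with fermions.

\scs{Geometric Equations and Their Local Lagrangians}

We work in flat space with $D\geq4$ and use the notation of
\cite{fs3}. Indices are implicit, primes and bracketed suffixes denote
traces, and products are symmetrized with the least number of terms.
For a rank-$r$ tensor $X$,
\be\label{rules}
(\pr X)'=\pr X'+2\,\prd X\ ,\qquad
(\eta^kX)'=[D+2(r+k-1)]\,\eta^{k-1}X+\eta^kX'\ .
\ee
Every symmetric tensor is a unique sum of terms $\eta^kX_k$ with
traceless $X_k$, and we write $\Pi X$ for $X_0$.

The Fronsdal operator and its variation under $\delta\vf=\pr\Lambda$
are
\be
\cF=\Box\vf-\pr\,\prd\vf+\pr^2\vf'\ ,\qquad \delta\cF=3\,\pr^3\Lambda'\ .
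\ee
For a doubly traceless field $\Phi$, the Lagrangian
$\cL_0(\Phi)=\frac12\Phi\,(\cF-\frac12\eta\cF')$ is invariant under
gauge transformations with traceless parameter, and its field equation
is equivalent to $\cF(\Phi)=0$ \cite{fronsdal}. For an unconstrained
field, the geometric equations can be cast in the form \cite{fs12}
\be\label{geo}
\cF=3\,\pr^3{\cal H}\ ,
\ee
which also expresses the vanishing of the trace of the curvature
\cite{bb}. Their local version \cite{fs12,st}, which the Lagrangians
of \cite{fs3} reproduce, is
\be\label{comp}
\cF=3\,\pr^3\alpha\ ,\qquad
\cC\equiv\vf''-4\,\prd\alpha-\pr\alpha'=0\ ,
\ee
where $\delta\alpha=\Lambda'$.

Consider now any real quadratic Lagrangian for $\vf$ and for
additional fields $a$ valued in a finite-dimensional Lorentz
representation $A$. We take it to be invariant under the connected
Poincar\'e group and to contain finitely many derivatives. The
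properties of interest are the following:
\begin{enumerate}
\item[(i)] the action is invariant under $\delta\vf=\pr\Lambda$,
$\delta a=R(\pr)\Lambda$, with $\Lambda$ unconstrained and $R$ some
covariant differential operator;
\item[(ii)] every plane-wave solution with real momentum $p\neq0$
satisfies (\ref{geo}) for some plane wave ${\cal H}$;
\item[(iii)] for every such $p$, the solutions modulo gauge
transformations are those of the Fronsdal theory.
\end{enumerate}
Dimensionful couplings and further gauge symmetries, reducible or not,
are allowed. Nothing is required at $p=0$, that is of solutions
polynomial in the coordinates. The number $\cN$ is the least value of
$\dim A$ compatible with (i)--(iii). Our lower bounds will only use
(i) and (ii), so that they hold even if the additional fields
propagate, or carry ghosts.

One consequence of (ii) will be needed repeatedly. For null $p$,
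choose a second null vector not parallel to it, and call a tensor
\emph{transverse} if its indices lie in the $D-2$ directions
orthogonal to both. A transverse $\vf$ has $\cF=\pr^2\vf'$, and a
non-vanishing transverse tensor is never a gradient. Hence
(\ref{geo}) \emph{excludes all transverse tensors with non-vanishing
trace}, and all their gauge transforms.

\scs{Bosonic Lagrangians with a single additional field}

As in \cite{bdm}, let us turn the compensator into a tensor of the
same rank as $\Lambda$,
\be
\Theta=\sum_{k\geq1}
\frac{(-1)^{k-1}\,\eta^k\,\alpha^{[k-1]}}{\prod_{i=1}^k[D+2(s-2-i)]}\ .
\ee
By (\ref{rules}) $\Theta'=\alpha$, and since $\Pi\Theta=0$ it follows
that $\delta\Theta=\Lambda-\Pi\Lambda$. Still following \cite{bdm}, we
extract a doubly traceless field $\Phi$ from the shifted gauge field,
\be\label{split}
\vf-\pr\Theta=\Phi+\eta^2Y\ ,\qquad \Phi''=0\ .
\ee
The left-hand side varies into the doubly traceless tensor
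$\pr\,\Pi\Lambda$, so that $\delta\Phi=\pr\,\Pi\Lambda$ and
$\delta Y=0$. Its double trace is $\cC$, and therefore $Y$ and $\cC$
determine each other algebraically. The traceless parts of
(\ref{split}) and of its trace give the closed expression
\be\label{Phi}
\Phi=\Pi\vf+\eta\,\chi_*\ ,\qquad
\chi_*=\Pi\left[\frac{\vf'}{D+2s-4}-\frac{\pr\alpha}{D+2s-6}\right].
\ee

The Lagrangian of \cite{bdm} is $\cL_0(\Phi)$, and its Weyl-like
symmetry reflects the absence of $Y$. Precisely because $Y$ has no
kinetic term, however, it can be set to zero without a multiplier.
Consider indeed
\be\label{L1}
\cL=\cL_0(\Phi)+\frac{m^2}{2}\,\cC^{\,2}\ ,
\ee
with $m$ any non-vanishing constant, which is manifestly gauge
invariant. By (\ref{split}), the change of variables
$(\vf,\alpha)\to(\Phi,\cC,\alpha)$ is local and has a local inverse.
One can thus vary $\Phi$ and $\cC$ independently, obtaining
$\cF(\Phi)=0$ and $\cC=0$. The second equation gives
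$\Phi=\vf-\pr\Theta$, and the first then becomes $\cF=3\,\pr^3\alpha$.

In conclusion, \emph{the field equations of (\ref{L1}) are equivalent
to the compensator system (\ref{comp}), with no gauge fixing}, and
(i)--(iii) hold. The constant $m$ does not affect the solutions. Any
conserved current can be coupled to $\vf$, and since $\Theta$ drops
out of the coupling while $\cC$ is fixed algebraically, the exchange
is Fronsdal's up to a contact term of order $1/m^2$.

The higher derivatives in (\ref{L1}) all originate from $\chi_*$. They
disappear if one introduces an independent traceless rank-$(s-2)$
field $\chi$, with $\delta\chi=\delta\chi_*$, and lets
\be\label{L2}
\cL=\cL_0(\Pi\vf+\eta\,\chi)
+\frac{m^2}{2}\left[(\chi-\chi_*)^2+\cC^{\,2}\right].
\ee
Now $\Pi\vf$, $\chi$, $\chi-\chi_*$, $\cC$ and $\alpha$ are
independent variables, and the field equations reduce to
$\chi=\chi_*$ and (\ref{comp}). This two-derivative Lagrangian has
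two additional fields, in place of the four of \cite{francia}. Only
the trace rules and the gauge invariance of $\cL_0$ were used, so that
(\ref{L1}) and (\ref{L2}) also apply in (A)dS, with covariant
derivatives and with the curved-space Lagrangian of \cite{fronsdal}.

\scs{Smaller bosonic Lagrangians in four dimensions}

Eq.~(\ref{Phi}) shows that only the traceless part of $\alpha$ is
needed to build $\Phi$. Let us therefore set $D=4$ and retain only a
traceless compensator $\alpha_0$, with $(s-2)^2$ components and
$\delta\alpha_0=\Pi\Lambda'$. Writing
\be
\vf-\frac{\eta\,\pr\alpha_0}{2s-2}=\Phi+\eta^2\tilde\vf\ ,\qquad
\Lambda=\Pi\Lambda+\frac{\eta\,\Pi\Lambda'}{2s-2}+\eta^2\tilde\Lambda\ ,
\ee
one is left with the Fronsdal field and with an unconstrained
rank-$(s-4)$ gauge field, $\delta\tilde\vf=\pr\tilde\Lambda$. The task
is to make $\tilde\vf$ pure gauge with few components. Four dimensions
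offer a way to do it, since the representation $(j_1,j_2)$ is small
whenever one of its two spins is.

Let us describe $(j_1,j_2)$ by polynomials of degrees $(2j_1,2j_2)$ in
commuting spinors $y^\rho$ and $\bar y^{\dot\rho}$, and introduce a
gradient, a curl and a divergence,
\be
\sg=y^\rho\bar y^{\dot\rho}\pr_{\rho\dot\rho}\ ,\quad
\cu=y^\rho\varepsilon^{\dot\rho\dot\sigma}\pr_{\rho\dot\rho}
\frac{\pr}{\pr\bar y^{\dot\sigma}}\ ,\quad
\dv=\varepsilon^{\rho\sigma}\varepsilon^{\dot\rho\dot\sigma}
\pr_{\rho\dot\rho}\frac{\pr^2}{\pr y^\sigma\pr\bar y^{\dot\sigma}}\ .
\ee
With $\Delta=\det(\pr_{\rho\dot\rho})$, a multiple of $\Box$, they
satisfy $[\cu,\sg]=[\cu,\dv]=0$ and $[\dv,\sg]=(\nu+2)\Delta$ on
polynomials of total degree $\nu$. On such polynomials, iterating the
last relation gives
\be\label{reorder}
\sg^b\,\dv=\left[\dv\,\sg-b\,(\nu+b+1)\,\Delta\right]\sg^{b-1}\ .
\ee
The traceless components $\vf_k$ of $\tilde\vf$ have ranks
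$h_k=s-2-2k$, with $1\leq k\leq[s/2]-1$. Those of $\tilde\Lambda$,
$\Lambda_k$, have ranks $h_k-1$. The gradient of a traceless tensor is
the sum of a traceless part and of a multiple of $\eta$ times its
divergence, so that after constant rescalings
\be\label{chain}
\delta\vf_k=\sg\,\Lambda_k+\dv\,\Lambda_{k-1}\ ,\qquad \Lambda_0=0\ .
\ee

Rather than compensating each $\Lambda_k$, we shall only compensate a
multiple curl of it. Let $q_k$ be the largest power of two that
divides $k$, and define
\be
k'=k-q_k\ ,\qquad \mu_k=\max\,(0\,,\,h_k+1-2q_k)\ .
\ee
The pattern $k\to k'$ is borrowed from the binary indexed trees of
\cite{fenwick}. If $k'>0$ then $q_{k'}\geq2q_k$, so that
$k'+q_{k'}\geq k+q_k$ and hence $\mu_{k'}\leq\mu_k$. We introduce
complex fields $a_k$ of degrees $(h_k-1+\mu_k,\,h_k-1-\mu_k)$, with
\be
\delta a_k=\cu^{\mu_k}\Lambda_k\ .
\ee
If $h_k=0$, both $\Lambda_k$ and $a_k$ are absent. With $q=q_k$ and
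$\mu=\mu_k$, consider
\be\label{Ik}
\begin{split}
I_k=\ &\sg^{2q-1}a_k-\sum_{i=0}^{q-1}(-1)^i\,O_1\cdots O_i\,
\sg^{2(q-i-1)}\,\cu^{\mu}\vf_{k-i}\\
&-(-1)^q\,O_1\cdots O_{q-1}\,\dv\,\cu^{\mu-\mu_{k'}}a_{k'}\ ,
\end{split}
\ee
where the last term is omitted if $k'=0$, and where
\be
O_i=\dv\,\sg-2\,(q-i)\,(2h_k+2q+2i-1)\,\Delta\ .
\ee
These expressions are gauge invariant. To see it, let
\be
U_i=O_1\cdots O_i\,\sg^{2(q-i)-1}\cu^\mu\Lambda_{k-i}\quad(i<q)\ ,\qquad
U_q=O_1\cdots O_{q-1}\,\dv\,\cu^\mu\Lambda_{k'}\ .
\ee
Eqs.~(\ref{chain}) and (\ref{reorder}) then give a telescoping sum,
\be
\delta I_k=U_0-\sum_{i=0}^{q-1}(-1)^i\,(U_i+U_{i+1})-(-1)^q\,U_q=0\ .
\ee
With multipliers $B_k$ that are inert under $\Lambda$, and have the
same degrees as the $I_k$, the Lagrangian
\be\label{L4}
\cL=\cL_0(\Phi)+\sum_k\left(B_k\,I_k+c.c.\right)
\ee
thus satisfies (i). In terms of $\Phi$ and $\tilde\vf$ it splits into
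two decoupled parts, and we must show that the second carries no
modes.

Consider a plane wave with $p\neq0$ that solves all equations $I_k=0$
and their conjugates, and suppose that the $\vf_j$, $a_j$ and
$\bar a_j$ with $j<k$ have already been gauged away. Since $\sg$ acts
as multiplication by a non-vanishing polynomial, $I_k=0$ becomes
\be\label{step}
\sg\,a_k=\cu^{\mu_k}\vf_k\ .
\ee
If $h_k=0$ this says that $\vf_k=0$. Otherwise we apply
$\cu^{h_k-\mu_k}$, which commutes with $\sg$ and annihilates $a_k$,
and obtain $\cu^{h_k}\vf_k=0$. Up to a constant, $\cu^{h_k}\vf_k$ is
the value of $\vf_k$ at
$\bar y^{\dot\sigma}=y^\rho p_{\rho\dot\rho}\varepsilon^{\dot\rho\dot\sigma}$.
Hence $\vf_k$ vanishes wherever $yp\bar y=0$ and $yp\neq0$, and by the
conjugate equation also wherever $yp\bar y=0$ and $p\bar y\neq0$.
These points are dense in the zero set of $yp\bar y$, a polynomial
with no repeated factors, which therefore divides $\vf_k$. One can
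then remove $\vf_k$ with $\Lambda_k$, without affecting the fields
with $j<k$, and (\ref{step}) and its conjugate give $a_k=\bar a_k=0$.
By induction the whole solution is pure gauge. In particular $\vf$
differs from $\Phi$ by a gradient, and (ii) holds.

The same argument shows that the matrix ${\bf I}(p)$, which collects
the $I_k$ and their conjugates, has the same rank for all $p\neq0$,
since its kernel is isomorphic to the space of parameters
$\tilde\Lambda$. The multipliers satisfy ${\bf I}(-p)^TB=0$. Given
$p_0\neq0$, choose a largest minor of this system that does not vanish
there. As the rank is constant, Cramer's rule yields solutions $B(p)$
that are polynomial in $p$ and that span all solutions at $p_0$. Each
of them defines a gauge symmetry $\delta B=B(-i\pr)\,\omega$, with
$\omega$ an arbitrary function. The multipliers are thus pure gauge as
well, and (iii) holds.

It remains to count. The numbers of complex components of $a_k$ and
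$B_k$ are
\be
\begin{split}
(h_k+\mu_k)(h_k-\mu_k)&\leq4\,s\,q_k\ ,\\
(h_k+\mu_k+2q_k-1)(h_k-\mu_k+2q_k-1)&\leq8\,s\,q_k\ ,
\end{split}
\ee
where we used $h_k-\mu_k<2q_k$ and $q_k\leq k$. Each power of two not
exceeding $s/2$ contributes at most $s/2$ to $\sum_kq_k$, so that
$\sum_kq_k\leq\frac s2\log_2s$. Altogether, \emph{the Lagrangian
(\ref{L4}) satisfies (i)--(iii), and in four dimensions}
\be\label{upper}
\cN_{\rm Bose}\leq(s-2)^2+12\,s^2\log_2s\ .
\ee

\scs{Lower bounds for unconstrained bosons}

Let us now take any Lagrangian satisfying (i) and (ii), and examine it
at a single null momentum $p$. The little group consists of $SO(D-2)$
and of the null translations, whose abelian Lie algebra we call $\ft$.
All spaces are complexified. Let $V$ be the space of rank-$s$
symmetric tensors, $M$ its quotient by the gradients, and $Q$ the
quotient of $V\oplus A$ by the gauge variations in (i). Since
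$p\,\Lambda$ vanishes only if $\Lambda$ does, the sequence of
little-group modules
\be
0\to A\to Q\to M\to0
\ee
is exact. The kinetic matrix defines a map $K:Q\to V^*\oplus A^*$ that
commutes with the little group, and by the last remark of Section 2
\be\label{key}
Kx\neq0\quad\mbox{\emph{if $x$ projects onto a transverse tensor with
non-zero trace.}}
\ee
On the other hand, a null translation turns a transverse vector into a
multiple of $p$, so that transverse tensors are $\ft$-invariant in
$M$. Invariant vectors are scarce in Lorentz representations, a fact
that underlies Weinberg's restriction on the helicities of massless
fields \cite{weinberg}, and this is what forces $A$ to be large.

\subsection*{\sc Five or more dimensions}

For a Lorentz representation $W$, let $H^0(W)$ be its subspace of
$\ft$-invariant vectors. Let $H^1(W)$ be the space of linear maps
$f:\ft\to W$ with $t\,f(t')=t'f(t)$, modulo those of the form
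$f(t)=t\,w$. For $D\geq5$, Kostant's theorem \cite{kostant} states
that, if $W$ is irreducible with highest weight
$(\lambda_1,\lambda_2,\lambda_3,\ldots)$, both spaces are irreducible
under $SO(D-2)$, with highest weights
\be\label{kostant}
H^0(W):\ (\lambda_2,\lambda_3,\ldots)\ ,\qquad
H^1(W):\ (\lambda_1+1,\lambda_3,\ldots)\ .
\ee
We write $[j,l]$ for the representation with two rows of lengths
$j\geq l\geq0$, and $N_j$ for the dimension of $[j,0]$.

Transverse rank-$s$ tensors split into irreducible pieces $E_h$,
equivalent to traceless $SO(D-2)$ tensors of ranks $h=s,s-2,\ldots$
Take one with $1\leq h\leq s-2$, and lift it to $Q$ in an
$SO(D-2)$-covariant fashion. For $x$ in the lift, $t\mapsto t\,x$
takes values in $A$ and defines an element of $H^1(A)$. If $H^1(A)$
does not contain $E_h$, this element vanishes by Schur's lemma, and a
shift by elements of $A$ makes the lift $\ft$-invariant. In that case,
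by (\ref{key}), $K$ embeds $E_h$ in $H^0(V^*\oplus A^*)$, where
$H^0(V^*)$ only contains singlets. Hence $E_h$ occurs in $H^1(A)$ or
in $H^0(A^*)$, and by (\ref{kostant})
\be\label{alt}
A\ \mbox{contains either some }[h-1,l]\mbox{ or some }[j,h]\ .
\ee
The compensator realizes the first option, with $l=0$, for all these
values of $h$, and has $\sum_hN_{h-1}$ components.

A single representation $[j,l]$ can account for at most two values,
$h=j+1$ and $h=l$, and we now show that this never brings a gain. Let
$\tau=D-3$ and $e_l=\dim E_l/\dim E_0$. Weyl's dimension formula gives
\be\label{weyl}
\frac{\dim[j,l]}{N_j}=\frac{j-l+1}{j+1}\ \frac{j+l+\tau}{j+\tau}\ e_l\ ,
\qquad
\frac{N_j}{N_{j-1}}\geq\frac{j+\tau}{j}\ .
\ee
The second relation, which follows from
$N_j=(2j+D-2)\frac{(j+D-3)!}{j!\,(D-2)!}$, also shows that $N_{j-1}/j$
does not decrease with $j$. For $D\geq5$ one has $e_l\geq l+1$, while
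$(j-l+1)(l+1)\geq j+1$. Therefore, for $1\leq l\leq j$,
\be\label{dims}
\dim[j,l]\ \geq\ N_j+\frac{l\,N_j}{j+\tau}\ \geq\
N_j+\frac{l\,N_{j-1}}{j}\ \geq\ N_j+N_{l-1}\ ,
\ee
and the first inequality is strict because actually $e_l\geq2l+1$.
Summing over the irreducible constituents of $A$, we conclude that
\emph{for $D\geq5$ the additional fields have at least as many
components as $\alpha$, and exactly as many only if they have its
Lorentz content}. Together with (\ref{L1}), this proves the first of
eqs.~(\ref{main1}).

\subsection*{\sc Lagrangians with two derivatives}

The terms with at most two derivatives of $\vf$ in the field equation
of $\Pi\vf$ have the general form
\be\label{twoder}
(\kappa_0+\kappa_1\Box)\,\Pi\vf+\kappa_2\,\Pi\,\pr\,\prd\Pi\vf
+\kappa_3\,\Pi\,\pr^2\vf'\ .
\ee
Suppose that no term with three or fewer derivatives couples $\Pi\vf$
to the additional fields. Then (i), expanded to third order in
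derivatives, requires that (\ref{twoder}) be invariant by itself. A
parameter equal to $\eta$ times a traceless tensor affects only the
last term, so that $\kappa_3=0$. A traceless parameter then gives
\be
[\kappa_0+(\kappa_1+\kappa_2)\Box]\,\Pi\,\pr\Lambda
+2\kappa_2\,\frac{D+2s-6}{D+2s-4}\,\Pi\,\pr^2\prd\Lambda=0\ ,
\ee
and all the $\kappa_i$ must vanish.

In a two-derivative Lagrangian $\Pi\vf$ would then not appear at all,
in conflict with (ii). It must therefore couple to an additional field
through at most two derivatives, so that for $D\geq5$ $A$ contains
some $[j,l]$ with $j\geq s-2$. Since $j+1>s-2$, this representation
can only account for $h=l$ in (\ref{alt}), and by (\ref{dims}) it
brings at least $N_{s-2}$ components in excess. Hence \emph{for
$D\geq5$ no two-derivative Lagrangian satisfying (i) and (ii) has
fewer components than (\ref{L2})}.

Incidentally, the same computation applies if (ii) is dropped, as in
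\cite{bdm}. A kinetic term $\Pi\vf\,\Box\,\Pi\vf$ then requires an
additional field reached from $\Pi\vf$ with at most three derivatives,
and thus at least $N_{s-3}$ components. By (\ref{Phi}), $\cL_0(\Phi)$
attains this bound with a traceless $\alpha$.

\subsection*{\sc Four dimensions}

For $D=4$ eq.~(\ref{dims}) fails, and one must look beyond invariant
vectors. In $(j_1,j_2)$ we use the standard basis $|m_1,m_2\rangle$,
with $p$ along $|\frac12,\frac12\rangle$. The null translations are
the two raising operators $T_1$ and $T_2$, and the helicity is
$m_1-m_2$. We call $\theta=\min(2j_1,2j_2)$ the \emph{width} of the
representation, which is annihilated by $(T_1T_2)^b$ if $\theta<b$.
The space $M$ consists of the degree-$s$ polynomials in the remaining
basis vectors $z$, $\bar z$ and $w$, of helicities $1$, $-1$ and $0$,
and on it $T_1=z\,\pr_w$ and $T_2=\bar z\,\pr_w$.

Fix an integer $b\geq1$, let $L=4b+1$, and let $h$ have the parity of
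$s$, with $L\leq h\leq s-4b$. We say that $(j_1,j_2)$ is \emph{close}
to $h$ if
\be\label{close}
|\,j_1+j_2+1-h\,|\leq4b\qquad\mbox{or}\qquad
\big|\,|j_1-j_2|-h\,\big|\leq4b\ .
\ee
We claim that \emph{$A$ has a constituent of width at least $b$ that
is close to $h$}.

Suppose instead that $(T_1T_2)^b$ annihilates all close constituents.
The element
\be\label{f}
f=w^{4b}\,z^{\frac{s+h}2-2b}\,\bar z^{\frac{s-h}2-2b}
\ee
of $M$ has helicity $h$ and is annihilated by $T_1^L$ and $T_2^L$.
Moreover $(T_1T_2)^{2b}f$ is a non-zero multiple of
$z^{(s+h)/2}\bar z^{(s-h)/2}$, a transverse tensor with non-zero
trace. Lift $f$ to an element $x$ of $Q$ with helicity $h$. Then
$u=T_1^Lx$ and $v=T_2^Lx$ lie in $A$, have helicities $h+L$ and $h-L$,
and satisfy $T_2^Lu=T_1^Lv$.

In a given $(j_1,j_2)$, $T_1$ and $T_2$ act on different factors. By
the K\"unneth formula, the pairs $(u,v)$ with $T_2^Lu=T_1^Lv$, modulo
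those of the form $(T_1^La,T_2^La)$, thus form the space
\be
\left({\rm coker}\,T_1^L\otimes\ker T_2^L\right)\oplus
\left(\ker T_1^L\otimes{\rm coker}\,T_2^L\right),
\ee
whose two summands are carried by $u$ and by $v$. Here the kernels
consist of the $L$ highest states of a factor, and the cokernels of
the $L$ lowest ones, or of all states if there are fewer. The
helicities in the first summand do not exceed $2L-2$, and never reach
$h+L$. Those in the second lie between $j_1+j_2-2L+2$ and $j_1+j_2$,
and can equal $h-L$ only if the first of conditions (\ref{close})
holds. After a shift of $x$ by an element of $A$ of helicity $h$,
therefore, $u$ and $v$ have components only in close constituents. It
follows that $x_1=(T_1T_2)^bx$ is annihilated by $T_1^L$ and $T_2^L$.

The same is then true of $Kx_1$, which also has helicity $h$. A vector
with these properties can exist in $(j_1,j_2)$ only if
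$|j_1-j_2-h|\leq4b$. This excludes the constituents of $V^*$, for
which $j_1=j_2$, and only leaves close constituents of $A^*$. Hence
$K(T_1T_2)^{2b}x=(T_1T_2)^bKx_1=0$, in contradiction with (\ref{key}),
and the claim is proved.

Now let $s\geq16$ and $1\leq b\leq s/16$. The claim applies to all $h$
of the proper parity between $s/2$ and $3s/4$, of which there are at
least $[s/8]$. A constituent close to one of them has
$j_1+j_2+1\geq s/4$, and is close to at most $2(4b+1)\leq10\,b$ of
them. The number $\nu_b$ of constituents with $j_1+j_2+1\geq s/4$ and
$\theta\geq b$ is thus at least $[s/8]/(10\,b)$. Finally, the
dimension of $(j_1,j_2)$ exceeds $(j_1+j_2+1)\,\theta$, and each
constituent is counted in at most $\theta$ of the $\nu_b$, so that
\be\label{lower}
\dim A\ \geq\ \frac s4\sum_{b\leq s/16}\nu_b\ \geq\
\frac{s}{40}\left[\frac s8\right]\ln\frac{s}{16}\ .
\ee
Eqs.~(\ref{upper}) and (\ref{lower}) prove the first of
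eqs.~(\ref{main2}).

\scs{Optimal Lagrangians for unconstrained fermions}

We now turn to a rank-$n$ Dirac spinor-tensor $\psi$. Here the action
is a Hermitian form in $\psi$ and in the additional spinor-tensors,
and we count complex components. With the Fang-Fronsdal operator
$\cS=i(\slashed\pr\psi-\pr\slashed\psi)$ and with
$\delta\xi=\slashed\epsilon$, the compensator equations of
\cite{fs12,st} read
\be\label{compf}
\cS=-2i\,\pr^2\xi\ ,\qquad
\cZ\equiv\slashed\psi'-2\,\prd\xi-\pr\xi'-\slashed\pr\slashed\xi=0\ .
\ee
Conditions (i) and (iii) have their evident meaning, while (ii) now
requires that $\cS$ be a double gradient.

Any spinor-tensor is a unique sum of components $\gamma^kX_k$, where
$X_k$ is $\gamma$-traceless and $\gamma^k$ denotes $k$ successive
symmetrized products. Indeed, if $X_k$ has rank $r$, the
$\gamma$-trace of $\gamma^kX_k$ is $\gamma^{k-1}X_k$ times $k$ for
even $k$, and times $D+2r+k-1$ for odd $k$. There is thus a unique
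$\Xi$ of rank $n-1$ with no $k=0$ component and with
$\slashed\Xi=\xi$. The field $\psi-\pr\,\Xi$ has triple $\gamma$-trace
$\cZ$, and varies into the gradient of the $\gamma$-traceless part of
$\epsilon$. Let $\Psi$ be the sum of its components with $k\leq2$, and
let $\cL_{FF}$ be the Lagrangian of \cite{fang}. Then
\be\label{LF}
\cL=\cL_{FF}(\Psi)+m\,\bar\cZ\cZ\ ,
\ee
where the phase of $m\neq0$ makes the last term real, is gauge
invariant. As before $\Psi$, $\cZ$ and $\xi$ are independent
variables, and the field equations $\cS(\Psi)=0$ and $\cZ=0$ are
equivalent to (\ref{compf}).

In four dimensions we retain only the components $k=1,2,3$ of $\Xi$.
The field $\Psi$ is unchanged, and the $k=3$ component of
$\psi-\pr\,\Xi$ is gauge invariant and can be removed by a multiplier.
All this takes $O(n^2)$ components. The rest of $\psi-\pr\,\Xi$ has
the form $\eta^2\tilde\psi$, with
$\delta\tilde\psi=\pr\tilde\epsilon$ and $\tilde\epsilon$
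unconstrained. The construction of Section 4 applies to $\tilde\psi$,
with the spinor index as a spectator and with the fields of the two
chiralities taken to be independent. The total is therefore
$O(n^2\log n)$.

For the lower bounds, notice that null translations act trivially on
spinors annihilated by $\slashed p$. Transverse spinor-tensors with
$\slashed p\,\psi=0$ are thus $\ft$-invariant in $M$. For them
$\cS=-i\,\pr\slashed\psi$, so that (\ref{key}) holds with
$\gamma$-traces in place of traces. The duals become conjugate duals,
which at most interchanges chiralities.

For $D\geq5$ these spinor-tensors split into $\gamma$-traceless pieces
$E_h$ of all ranks $h\leq n$, and $H^0(V^*)$ only contains rank zero.
If $[j,l]$ now stands for the highest weight
$(j+\frac12,l+\frac12,\frac12,\ldots)$, the argument leading to
(\ref{alt}) applies to all $h$ with $1\leq h\leq n-1$. For even $D$ it
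applies separately to the two chiralities of $E_h$, and $N_j$ refers
to a single chirality. The sum of the corresponding $N_{h-1}$ is the
number of components of $\xi$. Eqs.~(\ref{weyl}) hold with $\tau=D-2$,
since $N_j=N_0\binom{j+D-2}{j}$, while
$e_l=\binom{l+D-4}{l}\geq l+1$. Hence (\ref{dims}) remains valid,
although it need not be strict, and no Lagrangian has fewer components
than (\ref{LF}). This proves the second of eqs.~(\ref{main1}).

For $D=4$ one replaces $s$ with $n$ in (\ref{f}) and multiplies $f$ by
the highest state of $(\frac12,0)$, which is annihilated by $T_1$,
$T_2$ and $\slashed p$. The helicity $h$ becomes $h+\frac12$, in
(\ref{close}) and in the argument that follows it. The constituents of
$V^*$ now have $|j_1-j_2|=\frac12$, and are again excluded because
$h\geq L$. The remaining steps are unchanged, so that (\ref{lower})
holds with $n$ in place of $s$, and this completes the proof of
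(\ref{main2}).

\end{document}
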